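\documentclass[onecolumn, conference]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{An Auxiliary Channel and a One-Inequality Converse for Many-to-One Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cadambe and Jafar showed that random coding and treating interference as noise achieve the sum-capacity of a memoryless many-to-one interference channel whenever the interference at the first receiver is a degraded version of the outputs at the other receivers. We give a simpler proof. A given code is run over an auxiliary memoryless channel, obtained from the true one by Bayes' rule, on which decoding succeeds with exactly the probability of a blind guess. The divergence between the two experiments equals the sum of the single-letter mutual informations, and one application of the data processing inequality gives the converse. No block entropy or block mutual information is formed, so nothing has to be single-letterized.

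The proof covers discrete and continuous alphabets at once. It needs neither the invertibility assumption nor the existence of entropies required in the original theorem. It also gives the sum-capacity of the Gaussian MIMO channel in this regime without an extremal inequality.
\end{abstract}

\section{Introduction}
A receiver that hears several interferers can gain from structure in their codebooks. The many-to-one interference channel, in which just one receiver is interfered with, already shows this: lattice codes that align the interference are the means of approximating its capacity \cite{BPT}. When the interference is weak enough, such structure brings no gain in sum rate. This \emph{noisy interference} regime was found for Gaussian channels in \cite{AV,MK,SKC}, and it has recently been shown to include a neighborhood of every regular interference-free discrete channel \cite{QFCWD}. For many-to-one channels, Cadambe and Jafar \cite[Theorem 1]{CJ} identified such a regime without any Gaussian assumption:

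\emph{If the noisy interference at Receiver $1$ can be simulated from the outputs of Receivers $2,\ldots,K$, then the sum-capacity is the largest value of $\sum_i I(X_i;Y_i)$ over independent inputs.}

Achievability is routine, and the content of the theorem is its converse. We know of three ways to prove it. The original proof \cite{CJ} rests on an extremal lemma for a difference of two block entropies. Zhu and Chen \cite{ZC} treat the two-user case, to which the general converse reduces, by using past outputs as an auxiliary random variable. The third way is to specialize the genie-aided outer bound of Kramer \cite{Kramer}, in the general form given by Tuninetti \cite{Tuninetti}. Farsani has extended the theorem to wider classes of networks \cite[Theorem 4]{FarsaniII} and to less noisy conditions \cite{FarsaniIV}. Each of the three proofs starts from mutual informations between whole blocks, and its main task is to reduce them to single letters.

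The proof in this paper has no such step. Write $\bX=(X_2,\ldots,X_K)$ and $\bY=(Y_2,\ldots,Y_K)$. Under the hypothesis, we may suppose that the channel first produces $\bY$ from $\bX$, and then produces $Y_1$ from $(X_1,\bY)$. We compare it with a channel that produces the outputs in the opposite order and ignores $\bX$:
\begin{equation}
q(y_1,\by|x_1)=p(y_1)\,p(\by|x_1,y_1). \label{eq:q}
\end{equation}
Here $p$ is the joint distribution of one use of the true channel with independent inputs. Over $q$, the output $Y_1$ carries no information about any input, and no output carries information about $\bX$. Decoding is therefore pure guessing. On the other hand, $X_1$ and $\bY$ are independent under $p$, so Bayes' rule gives
\begin{equation}
\frac{p(y_1,\by|x_1,\bx)}{q(y_1,\by|x_1)}
=\frac{p(\by|\bx)\,p(y_1|x_1,\by)}{p(y_1)\,p(\by)\,p(y_1|x_1,\by)/p(y_1|x_1)}
=\prod_{i=1}^K\frac{p(y_i|x_i)}{p(y_i)}. \label{eq:ratio}
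\end{equation}
The true channel is thus at divergence $\sum_i I(X_i;Y_i)$ from a useless one, and the converse follows by data processing. The argument has the following features.
\begin{itemize}
\item It uses one information inequality, once, for all $K$ users together. The other two steps are exact computations.
\item It uses no entropies. Discrete and continuous alphabets need no separate treatment, and the interference need not be recoverable from $(X_1,Y_1)$ as it is in \cite{CJ}.
\item The Gaussian MIMO and parallel channel results of \cite{CJ} follow from the same argument, with no further lemma.
\end{itemize}

Comparison with an auxiliary channel is a known method. It is the meta-converse of Polyanskiy, Poor and Verd\'u \cite{PPV}, and Fong and Tan \cite{FT} have used related auxiliary distributions for cut-set bounds in networks. Our contribution is the choice (\ref{eq:q}) together with the cancellation (\ref{eq:ratio}), which to our knowledge have not been used for this problem. Their relation to the genie-aided bound is explained in Section \ref{sec:discussion}.

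\subsection*{Why is no single-letterization required?}
The difficulty in the earlier proofs is that Receiver $1$ sees a channel with memory, since its interference is built from codewords. What it gains from this memory must be shown to be lost by the other receivers. We never look at Receiver $1$ alone. Given all the messages, the true channel and the auxiliary channel both produce outputs that are independent over time. Their divergence is therefore a sum over time from the start, whatever the structure of the codebooks.

We now define the model.

\section{System Model : Memoryless Many-to-One Interference Channels}
\label{sec:model}
There are $K$ users, with inputs $X_i\in\mathcal{X}_i$ and outputs $Y_i\in\mathcal{Y}_i$. All alphabets are standard Borel spaces, for example finite sets or Borel subsets of $\mathbb{C}^n$. For $i\geq 2$, the output $Y_i$ is drawn from $p(y_i|x_i)$. Receiver $1$ observes $Y_1=f_1(X_1,V)$, where the interference $V$ is drawn from $p(v|\bx)$. Different uses of the channel are independent given the inputs.

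The messages $W_i$ are independent and uniform on finite sets $\mathcal{W}_i$. In a code of length $T$, Transmitter $i$ maps $W_i$ to $X_i^T=(X_i(1),\ldots,X_i(T))$, and Receiver $i$ maps $Y_i^T$ to an estimate $\hat W_i$. The rates are $R_i=\frac1T\log|\mathcal{W}_i|$, and $P_e$ is the probability that $\hat W_i\neq W_i$ for some $i$. A rate tuple is achievable if there are codes with at least these rates and arbitrarily small $P_e$. The sum-capacity $C_\Sigma$ is the supremum of $\sum_iR_i$ over achievable tuples. Constellation and peak constraints are part of the alphabets. Average constraints are treated in Corollary \ref{cor:cost}.

The channel has \emph{noisy interference} if $p(v|\bx)$ is a degraded version of $p(\by|\bx)=\prod_{i\geq2}p(y_i|x_i)$. This means that some channel from $\bY$ to $V$, applied after $p(\by|\bx)$, gives $p(v|\bx)$. As in \cite{CJ}, we then generate $V$ from $\bY$ through that channel, so that
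\begin{equation}
p(y_1,\by|x_1,\bx)=p(\by|\bx)\,p(y_1|x_1,\by). \label{eq:degraded}
\end{equation}
This does not change the error probability of any single receiver. Since $P_e$ lies between the largest of these probabilities and their sum, it does not change $C_\Sigma$ either.

\subsubsection*{Notation}
Logarithms are to base $2$, $h_b$ is the binary entropy function, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence. We write distributions as if they were mass functions. On general alphabets, $p(a)p(b|a)$ denotes the joint law formed from a distribution and a transition kernel. The circularly symmetric complex Gaussian distribution is written $\mathcal{N}(\mu,\Lambda)$.

The converse uses two textbook facts, valid on all standard Borel spaces \cite[Chapter 2]{PW}.
\begin{itemize}
\item \emph{Chain rule.} $D(P_{AB}\|Q_{AB})=D(P_A\|Q_A)+E_P[D(P_{B|A}\|Q_{B|A})]$. In particular, divergence is additive over product distributions.
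\item \emph{Data processing.} For any event $\mathcal{E}$, the divergence $D(P\|Q)$ is at least the divergence between the laws of the indicator of $\mathcal{E}$ under $P$ and $Q$. Dropping a nonnegative term from the latter gives the divergence form of Fano's inequality,
\begin{equation}
D(P\|Q)\geq P(\mathcal{E})\log\frac{1}{Q(\mathcal{E})}-h_b(P(\mathcal{E})). \label{eq:dpi}
\end{equation}
\end{itemize}

\subsection*{The Gaussian MIMO Channel}
In the Gaussian case, $X_i$ is a vector in $\mathbb{C}^{M_i}$ and
\begin{equation}
Y_i=\sum_{k=1}^K H_{ik}X_k+Z_i,\qquad Z_i\sim\mathcal{N}(0,I), \label{eq:gaussian}
\end{equation}
where $H_{ik}=0$ unless $i=1$ or $i=k$. The interference is $V=\sum_{k\geq2}H_{1k}X_k+Z_1$.

\section{The Sum-Capacity in the Noisy Interference Regime}
\label{sec:result}
We begin with the expected logarithm of (\ref{eq:ratio}), in a form that does not require densities.

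\begin{lemma}
\label{lem:bayes}
{\it Let $p$ be the joint law of one use of the channel (\ref{eq:degraded}) with independent inputs, and let $q$ be the channel (\ref{eq:q}). Then
$$E\Big[D\big(p(\cdot|X_1,\bX)\,\big\|\,q(\cdot|X_1)\big)\Big]=\sum_{i=1}^K I(X_i;Y_i).$$}
\end{lemma}
The proof is in Appendix \ref{app:lemma}. We can now state the main result.

\begin{theorem}[Cadambe and Jafar \cite{CJ}]
\label{thm:main}
{\it If a many-to-one interference channel has noisy interference, then
\begin{equation}
C_\Sigma=\sup_{p(x_1)\cdots p(x_K)}\ \sum_{i=1}^K I(X_i;Y_i), \label{eq:capacity}
\end{equation}
and this value is achieved by random coding and treating interference as noise. Moreover, every code for the channel (\ref{eq:degraded}) satisfies
\begin{equation}
(1-P_e)\,T\sum_{i=1}^K R_i\ \leq\ \sum_{\tau=1}^T\sum_{i=1}^K I(X_i(\tau);Y_i(\tau))+h_b(P_e). \label{eq:bound}
\end{equation}}
\end{theorem}
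The proof is in Appendix \ref{app:theorem}. On finite alphabets the supremum is a maximum, by continuity and compactness. Since (\ref{eq:bound}) holds for every code, it holds under any constraint on the codewords. For average constraints it gives the following.

\begin{corollary}
\label{cor:cost}
{\it Suppose that the channel has noisy interference and that codes must satisfy $\frac1T\sum_\tau E[c_i(X_i(\tau))]\leq P_i$, where $c_i\geq0$ and $c_i(x_i^0)<P_i$ for some symbol $x_i^0$. Then $C_\Sigma=\sup\sum_i I(X_i;Y_i|J)$. The supremum is over finite-valued time-sharing variables $J$ and inputs that are independent given $J$ and satisfy $E[c_i(X_i)]\leq P_i$.}
\end{corollary}

In the Gaussian case, time-sharing is unnecessary and Gaussian inputs are optimal.

\begin{corollary}[{\cite[Corollary 1]{CJ}}]
\label{cor:gaussian}
{\it Suppose that the channel (\ref{eq:gaussian}) has noisy interference, with $\mathcal{X}_i=\mathbb{C}^{M_i}$ and average power constraints $P_i>0$. Then
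\begin{equation}
C_\Sigma=\max_{\Gamma_k\succeq0,\ \mathrm{tr}(\Gamma_k)\leq P_k}\ \sum_{i=1}^K\log\frac{\det\big(I+\sum_{k}H_{ik}\Gamma_kH_{ik}^\dagger\big)}{\det\big(I+\sum_{k\neq i}H_{ik}\Gamma_kH_{ik}^\dagger\big)}. \label{eq:logdet}
\end{equation}}
\end{corollary}
The corollaries are proved in Appendices \ref{app:cost} and \ref{app:gaussian}.

\subsubsection*{Remark}
The proof of (\ref{eq:bound}) does not require the channel to be the same at every time. For parallel carriers that each have noisy interference, we may therefore count every pair of a carrier and a time as one channel use. In the setting of Theorem \ref{thm:main}, the sum-capacity is then the sum of the sum-capacities of the carriers. This is the separability result of \cite{CJ}.

\subsection{Examples}
\subsubsection*{Example 1 - The Gaussian Condition}
The hypothesis used in \cite[Corollary 1]{CJ} is that, for each $i\geq2$, one can simulate $H_{1i}X_i+\tilde Z_i$ from $Y_i$, where $\tilde Z_i\sim\mathcal{N}(0,\Lambda_i)$ and $\sum_{i\geq2}\Lambda_i\preceq I$. Adding these simulated signals and an independent noise of covariance $I-\sum_{i\geq2}\Lambda_i$ simulates $V$. The channel therefore has noisy interference. With single antennas, the condition holds when $\sum_{i\geq2}|H_{1i}|^2/|H_{ii}|^2\leq1$.

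\subsubsection*{Example 2 - Time-Sharing under Average Constraints}
The variable $J$ cannot be removed from Corollary \ref{cor:cost} in general. Take $K=2$, inputs in $\{0,1,\ldots,N\}$, and $Y_2=V=X_2$. Let $Y_1=(0,X_1)$ if $V=0$, and $Y_1=(V,0)$ otherwise. Let each nonzero symbol cost $1$ and the zero symbol cost $0$, with $P_1=P_2=\frac12$. For independent inputs with $\Pr(X_1\neq0)=a\leq\frac12$ and $\Pr(X_2\neq0)=b\leq\frac12$,
$$I(X_1;Y_1)+I(X_2;Y_2)=(1-b)H(X_1)+H(X_2)\leq2+\big((1-b)a+b\big)\log N\leq2+\tfrac34\log N.$$
By taking turns the users achieve the sum rate $\log N$, which is larger when $N>256$.

\section{Discussion : Which steps of the earlier proofs are removed?}
\label{sec:discussion}
The earlier proofs share with ours the passage to (\ref{eq:degraded}) and the achievability argument. After applying Fano's inequality separately to the users, they must bound $I(X_1^T;Y_1^T)+I(\bX^T;\bY^T)$.

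The proof in \cite{CJ} expands this quantity in entropies and bounds $h(Y_1^T)$ letter by letter. It uses invertibility to replace $h(Y_1^T|X_1^T)$ by $h(V^T)$, and then applies the extremal lemma to $h(\bY^T)-h(V^T)$. The proof in \cite{ZC} expands four entropies over time and introduces $U(\tau)=\bY^{\tau-1}$. It verifies several Markov chains involving the past, and then eliminates $U(\tau)$ by a less noisy inequality.

The shortest of the earlier routes is the genie-aided one \cite{Kramer,Tuninetti}. It reveals $(X_1^T,Y_1^T)$ to the pooled Receivers $2,\ldots,K$, regroups the result by the chain rule, and single-letterizes each of two block informations. This gives, for each time, the bound
\begin{equation}
I(X_1,\bX;Y_1)+I(\bX;\bY|X_1,Y_1). \label{eq:genie}
\end{equation}
A second regrouping and the Markov structure of (\ref{eq:degraded}) then turn (\ref{eq:genie}) into $\sum_iI(X_i;Y_i)$.

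This route is also the closest to ours. The two factors of (\ref{eq:q}) correspond to the two terms of (\ref{eq:genie}), and without degradedness the divergence in Lemma \ref{lem:bayes} equals (\ref{eq:genie}). So we obtain no new outer bound, and the gain is in the derivation. The side information step and the two single-letterizations disappear, the separate Fano inequalities become one use of (\ref{eq:dpi}), and the only computation left is the cancellation (\ref{eq:ratio}). We do not address the less noisy extension in \cite{FarsaniIV}.

\section{Conclusion}
In the noisy interference regime of the many-to-one channel, the sum rate of treating interference as noise is the divergence from the true channel to a channel on which the receivers can only guess. This identity and the data processing inequality prove the converse of Cadambe and Jafar on general alphabets, and the same argument covers its Gaussian MIMO and parallel versions.

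\appendices
\section{Proof of Lemma \ref{lem:bayes}}
\label{app:lemma}
By the chain rule, the left side is the divergence between the joint laws of $(X_1,\bX,Y_1,\bY)$ obtained by feeding the same inputs to the two channels. Under the true channel this law is $p(\bx,\by)p(x_1)p(y_1|x_1,\by)$, so $\bX\to\bY\to(X_1,Y_1)$ is a Markov chain. The two laws can therefore be written as
$$\begin{array}{lccccc}
\text{true channel:} & p(x_1,y_1) & \cdot & p(\by|x_1,y_1) & \cdot & p(\bx|\by),\\[2pt]
\text{auxiliary channel:} & p(x_1)p(y_1) & \cdot & p(\by|x_1,y_1) & \cdot & p(\bx).
\end{array}$$
The chain rule, applied to the three columns, gives $I(X_1;Y_1)+0+I(\bX;\bY)$. The pairs $(X_i,Y_i)$, $i\geq2$, are independent, so $I(\bX;\bY)=\sum_{i\geq2}I(X_i;Y_i)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:main}}
\label{app:theorem}
\subsubsection*{Converse}
Fix a code. Its $K$ inputs at time $\tau$ are independent. Let $q_\tau$ be the channel (\ref{eq:q}) built from their distribution. Let $P$ be the law of the messages and outputs on the channel (\ref{eq:degraded}). Let $Q$ be their law when the same code is used on the memoryless channel that applies $q_\tau$ at time $\tau$. Let $\mathcal{E}$ be the event that all messages are decoded correctly, so that $P(\mathcal{E})=1-P_e$.

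Under $Q$, the output $Y_1^T$ is independent of $W_1$, so $\hat W_1=W_1$ with probability $1/|\mathcal{W}_1|$. Also, $(W_2,\ldots,W_K)$ is uniform and independent of $(W_1,Y_1^T,\bY^T)$, because $q_\tau$ ignores $\bx$. Hence
\begin{equation}
Q(\mathcal{E})=\frac1{|\mathcal{W}_1|}\cdot\frac1{|\mathcal{W}_2|\cdots|\mathcal{W}_K|}=2^{-T\sum_iR_i}. \label{eq:guess}
\end{equation}
The messages have the same law under $P$ and $Q$. Given the messages, the outputs are independent over time under both. By the chain rule and Lemma \ref{lem:bayes},
\begin{equation}
D(P\|Q)=\sum_{\tau=1}^TE\Big[D\big(p(\cdot|X_1(\tau),\bX(\tau))\,\big\|\,q_\tau(\cdot|X_1(\tau))\big)\Big]=\sum_{\tau=1}^T\sum_{i=1}^KI(X_i(\tau);Y_i(\tau)). \label{eq:div}
\end{equation}
Substituting (\ref{eq:guess}) and (\ref{eq:div}) in (\ref{eq:dpi}) gives (\ref{eq:bound}). For each $\tau$, the inner sum is at most the supremum in (\ref{eq:capacity}). Dividing by $T$ and letting $P_e\to0$ proves the converse.

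\subsubsection*{Achievability}
We use Shannon's random coding theorem \cite{Shannon} (see \cite{PPV} for general alphabets). It states that if $\lceil2^{TR}\rceil$ codewords are drawn i.i.d.\ from $p(x)$ and $R<I(X;Y)$, then there is a decoder for the memoryless channel $p(y|x)$ whose error probability, averaged over the codebook, tends to $0$ as $T\to\infty$.

Fix a product input distribution, and take $R_i<I(X_i;Y_i)$, or $R_i=0$ if this information is zero. Draw the $K$ codebooks independently in this way. Averaged over the other codebooks, user $i$ sees the memoryless channel $p(y_i|x_i)$. Let Receiver $i$ use the decoder for this channel, which is what it means to treat interference as noise. By the union bound, the average of $P_e$ over all codebooks tends to $0$. Hence $P_e\to0$ for some sequence of codes. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor:cost}}
\label{app:cost}
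For the converse, divide (\ref{eq:bound}) by $T$, take $J$ uniform on $\{1,\ldots,T\}$ and $X_i=X_i(J)$, and let $P_e\to0$.

For achievability, fix an admissible distribution and $\delta\in(0,1)$. During a fraction $\delta$ of the block, let each user send $x_i^0$. Divide the rest among the values $j$ of $J$ in proportion to their probabilities. On part $j$, use the random code of Appendix \ref{app:theorem} for the input distribution given $J=j$. The expected cost per symbol is now strictly below $P_i$. By the law of large numbers, the probability that some transmitted codeword exceeds its budget tends to $0$. Replacing each such codeword by $(x_i^0,\ldots,x_i^0)$ enforces the constraints and adds a vanishing amount to the average of $P_e$. Every sum rate below $(1-\delta)\sum_iI(X_i;Y_i|J)$ is thus achievable. Now let $\delta\to0$. \hfill$\blacksquare$

\section{Proof of Corollary \ref{cor:gaussian}}
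\label{app:gaussian}
The sum in (\ref{eq:logdet}) is $\sum_iI(X_i;Y_i)$ for independent inputs $X_k\sim\mathcal{N}(0,\Gamma_k)$, so it is achievable by Corollary \ref{cor:cost}.

For the converse, fix a code. We may assume that every $X_k(\tau)$ has mean zero. Indeed, subtracting the means does not increase the power, and the receivers can add the known offsets back. Put $\Gamma_k=\frac1T\sum_\tau E[X_k(\tau)X_k(\tau)^\dagger]$, so that $\mathrm{tr}(\Gamma_k)\leq P_k$.

Let $p$ now be the law of one use of (\ref{eq:degraded}) with independent inputs $\mathcal{N}(0,\Gamma_k)$. The densities $p(y_i|x_i)$ and $p(y_i)$ are Gaussian and everywhere positive. We use the same auxiliary channel at all times, namely (\ref{eq:q}) for this $p$, written out by Bayes' rule:
$$q(dy_1,d\by|x_1)=\frac{p(y_1)}{p(y_1|x_1)}\;p(\by)\,d\by\;p(dy_1|x_1,\by).$$
This channel ignores $\bx$, and integrating out $\by$ leaves $p(y_1)\,dy_1$ for every $x_1$. So (\ref{eq:guess}) holds as before. The density of the true channel with respect to $q$ is the product in (\ref{eq:ratio}). Therefore
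$$D(P\|Q)=\sum_{\tau=1}^TE\left[\sum_{i=1}^K\log\frac{p(Y_i(\tau)|X_i(\tau))}{p(Y_i(\tau))}\right].$$
Each logarithm is a constant plus a Hermitian form in $(X_i(\tau),Y_i(\tau))$. By (\ref{eq:gaussian}), the expectation at time $\tau$ is thus a fixed affine function of the matrices $E[X_j(\tau)X_k(\tau)^\dagger]$. These vanish for $j\neq k$, and their time average is $\Gamma_k$ for $j=k$. The Gaussian inputs have exactly these moments. Hence $D(P\|Q)$ equals $T$ times the sum in (\ref{eq:logdet}) at $\Gamma_1,\ldots,\Gamma_K$. Applying (\ref{eq:dpi}) and letting $P_e\to0$ completes the proof. \hfill$\blacksquare$

\end{document}
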